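# Blow-up and global existence for nonlinear Schrödinger equations with harmonic potential: a proof in $L^{2\sigma+2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of a theorem of R. Carles on focusing Schrödinger equations with an isotropic quadratic potential, whose main assertion is that a strong repulsive potential prevents blow-up. The norm of the linear propagator from $L^{(2\sigma+2)'}$ to $L^{2\sigma+2}$ is integrable in time, and its integral is small when the potential is strong. The global solution is then given by a contraction which involves no derivative and no conservation law. The same estimate provides the local theory, an explicit bound for the required strength, and scattering in the defocusing case.

## 1. Introduction

Consider the initial value problem

$$
(1.1)\qquad i\partial_t u+\frac12\Delta u=\Omega\frac{|x|^2}{2}u+\lambda|u|^{2\sigma}u,\quad (t,x)\in\mathbb R\times\mathbb R^n;\qquad u_{|t=0}=u_0,
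$$

where $\Omega,\lambda\in\mathbb R$, $\sigma>0$, with $\sigma<2/(n-2)$ if $n\ge3$, and

$$
u_0\in\Sigma:=\{f\in H^1(\mathbb R^n)\ ;\ xf\in L^2(\mathbb R^n)\}.
$$

For $\omega>0$, the potential is confining if $\Omega=\omega^2$ and repulsive if $\Omega=-\omega^2$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^n)$, and set

$$
r=2\sigma+2,\qquad \delta=n\Big(\frac12-\frac1r\Big),\qquad 
E_0=\frac12\|\nabla u_0\|_2^2+\frac{\lambda}{\sigma+1}\|u_0\|_r^r .
$$

The assumption on $\sigma$ means exactly that $0<\delta<1$. A solution *blows up* at time $T$ if $\|\nabla u(t)\|_2\to\infty$ as $t\to T$.

When $\Omega=0$, $\lambda<0$ and $\sigma\ge2/n$, solutions with $E_0<0$ blow up in finite time ([Gla77]). The effect of the potential on this phenomenon is described by the main result of [Car03], whose first point comes from [Car02].

**Theorem 1.1** ([Car03], Th. 1.1). *Let $u_0\in\Sigma$, $\lambda<0$ and $\sigma\ge2/n$, with $\sigma<2/(n-2)$ if $n\ge3$.*

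1. *Suppose $E_0<0$. For $\Omega=0$, the solution blows up at a finite time $T>0$. For $\Omega=\omega^2$, it blows up before time $\pi/(2\omega)$, hence before $T$ if $\omega\ge\pi/(2T)$.*
2. *For $\Omega=-\omega^2$ and $E_0<-\frac{\omega^2}{2}\|xu_0\|_2^2$, finite time blow-up occurs in at least one time direction.*
3. *For $\Omega=-\omega^2$ and $E_0<-\frac{\omega^2}{2}\|xu_0\|_2^2-\omega\left|\operatorname{Im}\int\overline{u_0}\,x\cdot\nabla u_0\right|$, it occurs in both time directions.*
4. *There is $\omega_1>0$ such that for $\Omega=-\omega^2$ and all $\omega\ge\omega_1$, (1.1) has a unique solution $u\in C(\mathbb R;\Sigma)$.*

The first three points are virial arguments, and the difficulty lies in the fourth. In [Car03], Strichartz estimates and two time dependent vector fields first yield a local existence time independent of $\omega$. An evolution law for a part of the energy, weighted Gagliardo–Nirenberg inequalities and a bootstrap then settle the case $\sigma>2/n$. The case $\sigma=2/n$ needs a separate change of unknown.

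The evolution law is removed in [Car05], which also covers anisotropic potentials. A remark in Section 4 of that paper, credited to the referee, reduces the argument to a single fixed point. This is the shortest proof we know. It still uses the vector fields, the weighted inequalities, and global Strichartz estimates uniform in $\omega$. One could also remove the potential by a lens transform ([Car11], [CS22]) and invoke the $H^1$ theory of non-autonomous equations from [CW92], which rests on Strichartz estimates as well. In all these approaches, the size of $\omega$ serves to close a system of estimates for $u$ and its first derivatives.

Our observation is that the estimate for $\|u(t)\|_r$ closes by itself. For $\Omega=-\omega^2$, Duhamel's formula yields

$$
\|u(t)\|_r\le C\|u_0\|_{H^1}+|\lambda|\int_0^t\Big(\frac{\omega}{\sinh\omega(t-\tau)}\Big)^{\delta}\|u(\tau)\|_r^{2\sigma+1}\,d\tau ,
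$$

and the integral of the kernel over $\mathbb R_+$ is a constant times $\omega^{\delta-1}$. For large $\omega$, the equation is therefore solved by a contraction in $L^\infty(\mathbb R_+;L^r)$. The regularity of the solution is a local question, for which no uniformity in $\omega$ is needed.

The techniques are classical, and only their use for this theorem is claimed here. Solving the local problem in $L^r$ by means of the integrable singularity $|t|^{-\delta}$ goes back to Ginibre and Velo [GV79]. Versions with time weights give global small solutions in [Str81] and [CW98]. We propagate regularity as in Kato [Kat87], using a weak form of Strichartz estimates obtained from the $TT^*$ argument ([GV85]) and Young's inequality. For the first three points, we merge the computations of [Gla77], [Car02] and [Car03] into one inequality.

The method also recovers the scattering result of [Car03]. Denote $H=-\frac12\Delta+\frac\Omega2|x|^2$ and $U(t)=e^{-itH}$.

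**Theorem 1.2** ([Car03], Th. 1.3). *Let $\Omega=-\omega^2$ and $\lambda,\sigma>0$, with $\sigma<2/(n-2)$ if $n\ge3$. For every $u_0\in\Sigma$, the solution is global, and $U(-t)u(t)$ has a limit $u_+$ in $\Sigma$ as $t\to+\infty$. For every $u_-\in\Sigma$, there is exactly one $u_0\in\Sigma$ such that $U(-t)u(t)\to u_-$ in $\Sigma$ as $t\to-\infty$.*

Section 2 contains the Cauchy theory. The last point of Theorem 1.1 follows in Section 3, and the other three in Section 4. Section 5 proves Theorem 1.2, and plays no role in Theorem 1.1.

## 2. The Cauchy problem

Equation (1.1) is invariant under time translations and under $u(t)\mapsto\overline{u(-t)}$, so we argue for positive times. We use three standard facts:

- The operator $H$ is essentially self-adjoint on $C_0^\infty(\mathbb R^n)$ ([RS75], Sect. X.5).
- The Sobolev embeddings $H^1\subset L^r$ and $W^{1,r'}\subset L^2$ hold, since $\delta<1$.
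- The free group satisfies $\|e^{it\Delta/2}f\|_r\le|t|^{-\delta}\|f\|_{r'}$.

Let $c$ and $s$ solve $\ddot z+\Omega z=0$, with $c(0)=\dot s(0)=1$ and $\dot c(0)=s(0)=0$. For $\Omega=-\omega^2$, they are $\cosh\omega t$ and $\omega^{-1}\sinh\omega t$. Let $t_\Omega=\pi/(2\omega)$ if $\Omega=\omega^2$, and $t_\Omega=\infty$ if $\Omega\le0$. For $|t|<t_\Omega$ and $f\in\mathcal S$, we have the lens formula ([Nie73], [Car03])

$$
U(t)f(x)=c^{-n/2}e^{i\dot c|x|^2/(2c)}\big(e^{i(s/c)\Delta/2}f\big)(x/c).
$$

Indeed, since $(s/c)'=c^{-2}$, differentiation shows that the right hand side solves the linear equation. In particular, $U$ acts as a group on $\mathcal S$ and on $\mathcal S'$. Taking $L^r$ norms, we find for $0<|t|<t_\Omega$,

$$
(2.1)\qquad \|U(t)f\|_r=c^{-\delta}\|e^{i(s/c)\Delta/2}f\|_r\le Cc^{-\delta}\|f\|_{H^1},\qquad \|U(t)f\|_r\le|s|^{-\delta}\|f\|_{r'} .
$$

With $D=-i\nabla$, the relations $i[H,x]=D$ and $i[H,D]=-\Omega x$ give

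$$
(2.2)\qquad xU(t)=U(t)(cx+sD),\qquad DU(t)=U(t)(\dot cx+\dot sD),
$$

so $U$ is strongly continuous on $\Sigma$.

Let $F(z)=\lambda|z|^{2\sigma}z$ and $\Lambda=(2\sigma+1)|\lambda|$. The real differential of $F$ satisfies $|F'(z)|\le\Lambda|z|^{2\sigma}$. Since $1/r'=(2\sigma+1)/r$, Hölder's inequality yields

$$
(2.3)\qquad \|F(v)-F(w)\|_{r'}\le\Lambda R^{2\sigma}\|v-w\|_r\quad\text{if }\|v\|_r,\|w\|_r\le R.
$$

For $u\in C(I;L^r)$, and in particular for $u\in C(I;\Sigma)$, (1.1) is equivalent to $u=\Phi(u)$, where

$$
\Phi(v)(t):=U(t)u_0-i\int_0^tU(t-\tau)F(v(\tau))\,d\tau .
$$

Everything depends on the quantity

$$
K(\ell):=\int_0^\ell s(t)^{-\delta}dt ,
$$

which goes to zero with $\ell$, because $\delta<1$.

**Lemma 2.1** (Existence in $L^r$). *Let $u_0\in\Sigma$ and $I=[0,\ell]$ with $\ell<t_\Omega$. If $\Omega<0$, we also allow $\ell=\infty$ and $I=\mathbb R_+$. Suppose that*

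$$
\sup_{t\in I}\|U(t)u_0\|_r\le\frac R2,\qquad \Lambda K(\ell)R^{2\sigma}\le\frac12 .
$$

*Then $\Phi$ is a contraction of $B_R:=\{v\in C(I;L^r)\ ;\ \|v\|_{L^\infty(I;L^r)}\le R\}$ into itself.*

*Proof.* For $v,w\in B_R$, (2.1) and (2.3) give

$$
(2.4)\qquad \|\Phi(v)-\Phi(w)\|_{L^\infty(I;L^r)}\le\Lambda K(\ell)R^{2\sigma}\|v-w\|_{L^\infty(I;L^r)} .
$$

Taking $w=0$, we get $\|\Phi(v)(t)\|_r\le R/2+R/2$. The continuity of $\Phi(v)$ follows by dominated convergence, after the change of variable $\tau\mapsto t-\tau$. $\square$

Estimate (2.4), applied on successive short intervals, also shows that solutions to (1.1) are unique in $C([0,T];L^r)$ for any $T$.

We now prove that such solutions stay in $\Sigma$. Let $\Sigma_p$ be the space with norm $\|f\|_p+\|xf\|_p+\|\nabla f\|_p$, so that $\Sigma=\Sigma_2$. By the chain rule and Hölder's inequality,

$$
(2.5)\qquad \|F(v)\|_{\Sigma_{r'}}\le\Lambda\|v\|_r^{2\sigma}\|v\|_{\Sigma_r}.
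$$

**Lemma 2.2** (Linear estimates). *Let $I=[0,\ell]$, with $\ell\le\ell_0:=\min(1,t_\Omega/2)$. For $\phi\in\Sigma$ and $f\in L^2(I;\Sigma_{r'})$, the function $v(t)=U(t)\phi-i\int_0^tU(t-\tau)f(\tau)d\tau$ belongs to $C(I;\Sigma)$, and*

$$
\begin{aligned}
\|v\|_{L^2(I;\Sigma_r)}&\le C_0\|\phi\|_\Sigma+C_0K(\ell)\|f\|_{L^2(I;\Sigma_{r'})},\\
\|v\|_{L^\infty(I;\Sigma)}&\le C_0\|\phi\|_\Sigma+C_0\|f\|_{L^2(I;\Sigma_{r'})},
\end{aligned}
$$

*where $C_0\ge1$ depends only on $n$, $\sigma$ and $\Omega$.*

*Proof.* By density, we may assume $\phi\in\mathcal S$ and $f\in C_0^\infty$. From (2.1) and Young's inequality in time,

$$
(2.6)\qquad \Big\|\int_{I\cap\{\tau<t\}}U(t-\tau)f(\tau)d\tau\Big\|_{L^2(I;L^r)}\le K(\ell)\|f\|_{L^2(I;L^{r'})}.
$$

For the same reasons,

$$
(2.7)\qquad \Big\|\int_IU(-\tau)f(\tau)d\tau\Big\|_2^2=\iint_{I\times I}\langle U(t-\tau)f(\tau),f(t)\rangle\,d\tau\,dt\le2K(\ell)\|f\|_{L^2(I;L^{r'})}^2,
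$$

and by duality,

$$
(2.8)\qquad \|U(\cdot)\phi\|_{L^2(I;L^r)}^2\le2K(\ell)\|\phi\|_2^2 .
$$

This gives the required bounds for $v$ in $L^2(I;L^r)$ and $L^\infty(I;L^2)$. Those for $xv$ and $Dv$ follow in the same way from (2.2), whose coefficients are bounded on $[0,\ell_0]$. $\square$

**Proposition 2.3** (Propagation of regularity). *Let $u_0\in\Sigma$, and let $u\in C([0,T];L^r)$ solve (1.1), with $\|u(t)\|_r\le M$. Then*

$$
u\in C([0,T];\Sigma)\cap L^2([0,T];\Sigma_r),
$$

*with bounds depending on $u$ and $T$ only through $\|u_0\|_\Sigma$, $M$, and an upper bound for $T$.*

*Proof.* Let $R=4M$, and choose $\ell\le\min(\ell_0,T)$ such that $C_0\Lambda K(\ell)R^{2\sigma}\le1/2$. On $I=[0,\ell]$, (2.4) gives

$$
\|U(t)u_0\|_r\le\|u(t)\|_r+\|\Phi(u)(t)-\Phi(0)(t)\|_r\le2M.
$$

Thus Lemma 2.1 applies, and $u$ is the fixed point of $\Phi$ in $B_R$. The set

$$
\{v\in B_R\ ;\ \|v\|_{L^2(I;\Sigma_r)}\le2C_0\|u_0\|_\Sigma\}
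$$

contains $0$, and is closed in $B_R$ by weak lower semicontinuity of the norm. By (2.5) and Lemma 2.2, it is stable under $\Phi$. It therefore contains $u$. Then $F(u)\in L^2(I;\Sigma_{r'})$, and Lemma 2.2 shows that $u\in C(I;\Sigma)$, with a bound $C(M)\|u_0\|_\Sigma$. The admissible length of $I$ depends only on $M$, so finitely many such steps cover $[0,T]$. $\square$

**Corollary 2.4.** *For $u_0\in\Sigma$, (1.1) has a unique maximal solution $u\in C(]-T_*,T^*[;\Sigma)$. If $T^*<\infty$, then $\|u(t)\|_{H^1}\to\infty$ as $t\to T^*$, and $\|u(t)\|_r$ is unbounded on $[0,T^*[$.*

*Proof.* By (2.1), Lemma 2.1 and Proposition 2.3, there is a solution in $\Sigma$ on an interval whose length depends on $u_0$ only through an upper bound for $\|u_0\|_{H^1}$. Together with uniqueness, this gives the maximal solution and the first limit. If $\|u(t)\|_r$ were bounded on $[0,T^*[$, then Proposition 2.3 would bound $\|u(t)\|_{H^1}$ as well. $\square$

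## 3. Global existence for large $\omega$

Define

$$
\gamma=\int_0^\infty\frac{dt}{(\sinh t)^\delta}<\infty,\qquad \rho=\sup_{t\in\mathbb R}\|e^{it\Delta/2}u_0\|_r\le C\|u_0\|_{H^1}.
$$

Neither depends on $\omega$. Since $\delta<1$, the following statement contains the fourth point of Theorem 1.1.

**Proposition 3.1.** *Let $u_0\in\Sigma$, $\lambda\in\mathbb R$ and $\Omega=-\omega^2$, with*

$$
\omega^{1-\delta}\ge2\gamma\Lambda(2\rho)^{2\sigma}.
$$

*Then (1.1) has a unique solution $u\in C(\mathbb R;\Sigma)$, and $\|u(t)\|_r\le2\rho$ for all $t$.*

*Proof.* We have $K(\infty)=\gamma\omega^{\delta-1}$. Since $c\ge1$, (2.1) gives $\|U(t)u_0\|_r\le\rho$. Hence Lemma 2.1 applies with $I=\mathbb R_+$ and $R=2\rho$. The fixed point belongs to $C(\mathbb R_+;\Sigma)$ by Proposition 2.3. Negative times follow by symmetry, and uniqueness was noted after Lemma 2.1. $\square$

*Remark.* For $\lambda<0$ and $\sigma\ge2/n$, the power of $\rho$ in this condition is optimal. The scaling $u\mapsto\mu^{1/\sigma}u(\mu^2t,\mu x)$ turns $\omega$ into $\mu^2\omega$ and preserves $\omega^{1-\delta}/\rho^{2\sigma}$. It suffices to apply it to one of the blow-up solutions constructed below.

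## 4. Finite time blow-up

For the maximal solution $u$, denote

$$
y(t)=\|xu(t)\|_2^2,\qquad P(t)=\frac\lambda{\sigma+1}\|u(t)\|_r^r,\qquad E(u)=\frac12\|\nabla u\|_2^2+\frac\Omega2y+P.
$$

The next identities are the usual ones. We include their justification, since the potential may be unbounded from below.

**Lemma 4.1.** *The quantities $\|u(t)\|_2$ and $E=E(u(t))$ are constant. The function $y$ is $C^2$, and*

$$
(4.1)\qquad \dot y=2\operatorname{Im}\int\bar u\,x\cdot\nabla u,\qquad \ddot y+4\Omega y=4E+2(n\sigma-2)P .
$$

*Proof.* It is enough to work on a short interval $I=[0,\ell]$. For $w\in C^1(I;\mathcal S)$, set $g=i\partial_tw-Hw-F(w)$. Integrating by parts, we find

$$
\begin{aligned}
\frac d{dt}\|w\|_2^2&=2\operatorname{Im}\int\bar wg,\qquad\qquad \frac d{dt}E(w)=2\operatorname{Im}\int\overline{(Hw+F(w))}\,g,\\
\frac d{dt}\|xw\|_2^2&=2\operatorname{Im}\int\bar w\,x\cdot\nabla w+2\operatorname{Im}\int|x|^2\bar wg,\\
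\frac d{dt}\operatorname{Im}\int\bar w\,x\cdot\nabla w&=\|\nabla w\|_2^2-\Omega\|xw\|_2^2+\frac{n\sigma\lambda}{\sigma+1}\|w\|_r^r+\operatorname{Re}\int(2x\cdot\nabla\bar w+n\bar w)g .
\end{aligned}
$$

Each integral containing $g$ is bounded by

$$
C\big(\|w\|_{\Sigma_r}+\|F(w)\|_{\Sigma_{r'}}\big)\|g\|_{\Sigma_{r'}}.
$$

This follows from Hölder's inequality, with one integration by parts for $\Delta w$, and with $W^{1,r'}\subset L^2$ for $\int\overline{F(w)}g$.

By Proposition 2.3 and (2.5), we can choose $f_m\in C_0^\infty$ converging to $F(u)$ in $L^2(I;\Sigma_{r'})$. Choose also $\phi_m\in\mathcal S$ converging to $u_0$ in $\Sigma$. Let $w_m\in C^1(I;\mathcal S)$ solve $i\partial_tw_m=Hw_m+f_m$, with $w_m(0)=\phi_m$. By Lemma 2.2,

$$
w_m\to u\quad\text{in }C(I;\Sigma)\cap L^2(I;\Sigma_r).
$$

Hence $F'(w_m)\to F'(u)$ and $|w_m|^{2\sigma}\to|u|^{2\sigma}$ in $C(I;L^{r/(2\sigma)})$, so $F(w_m)\to F(u)$ in $L^2(I;\Sigma_{r'})$. Thus $g_m=f_m-F(w_m)$ tends to zero in that space. Integrating the four identities in time and letting $m\to\infty$, we obtain them for $u$, with $g=0$. The last two give (4.1). $\square$

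By the conservation of mass and Corollary 2.4, $T^*<\infty$ means that $u$ blows up at time $T^*$. The same holds in the past.

**Proposition 4.2.** *Let $\lambda<0$ and $\sigma\ge2/n$, and define*

$$
Q(\theta)=\|xu_0\|_2^2+2\theta\operatorname{Im}\int\overline{u_0}\,x\cdot\nabla u_0+2E_0\theta^2 .
$$

*If $0<t<t_\Omega$ and $Q(s(t)/c(t))<0$, then $T^*\le t$.*

*Proof.* Let $z=c^2Q(s/c)=y(0)c^2+\dot y(0)cs+2E_0s^2$. Since $c^2+\Omega s^2=1$, the operator $\frac{d^2}{dt^2}+4\Omega$ maps $c^2$, $cs$ and $s^2$ to $2\Omega$, $0$ and $2$, respectively. Hence

$$
\ddot z+4\Omega z=2\Omega y(0)+4E_0=4E,
$$

and $z$ has the same Cauchy data as $y$. If $t<T^*$, then (4.1) yields

$$
y(t)-z(t)=2(n\sigma-2)\int_0^t(cs)(t-\tau)P(\tau)\,d\tau\le0,
$$

because $cs\ge0$ on $[0,t]$ and $P\le0$. Therefore $z(t)\ge y(t)\ge0$, contrary to the assumption. $\square$

*End of the proof of Theorem 1.1.* If $\Omega\ge0$, then $s/c\to+\infty$ as $t\to t_\Omega$. If $E_0<0$, then $Q(\theta)<0$ for large $\theta$, so $T^*<t_\Omega$. This is the first point.

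If $\Omega=-\omega^2$, then $s/c\to1/\omega$ as $t\to+\infty$. Thus $Q(1/\omega)<0$ implies $T^*<\infty$. Time reversal changes $Q(\theta)$ into $Q(-\theta)$, so $Q(-1/\omega)<0$ implies $T_*<\infty$. Now

$$
\frac{\omega^2}2Q\Big(\pm\frac1\omega\Big)=E_0+\frac{\omega^2}2\|xu_0\|_2^2\pm\omega\operatorname{Im}\int\overline{u_0}\,x\cdot\nabla u_0 .
$$

Under the assumption of the second point, at least one of these two numbers is negative. Under that of the third point, both are. $\square$

## 5. Scattering theory

We prove Theorem 1.2, so $\Omega=-\omega^2$ and $\lambda>0$.

**Step 1. Decay.** In place of the splitting of the energy used in [Car03], consider

$$
G:=\frac12\|(D-\omega x)u\|_2^2+P=E+\omega^2y-\frac\omega2\dot y .
$$

We have $0\le P\le G$, and (4.1) gives

$$
\dot G=-2\omega G-\omega(n\sigma-2)P\le-\omega\min(2,n\sigma)G.
$$

By Corollary 2.4 and time reversal, $u$ is global, and $\|u(t)\|_r\to0$ as $t\to+\infty$.

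**Step 2. Estimates on unbounded intervals.** For $B\in\{1,x_j,D_j\}$, let $B(t)=U(t)BU(-t)$. By (2.2), $B(t)$ is either the identity or a real combination of $x_j$ and $D_j$; these are the vector fields of [Car03]. Since $F'(v)(iv)=iF(v)$, we have

$$
|B(t)F(v)|\le\Lambda|v|^{2\sigma}|B(t)v|.
$$

For an interval $I$ with $t_0=\inf I\ge-\infty$, and for $\phi\in\Sigma$, set

$$
N_I(v)=\sum_B\|B(\cdot)v\|_{L^2(I;L^r)},\qquad \Psi(v)(t)=U(t)\phi-i\int_{t_0}^tU(t-\tau)F(v(\tau))\,d\tau .
$$

Fix $R$ by $\Lambda K(\infty)R^{2\sigma}=1/2$. The proof of (2.6)–(2.8) is valid on any interval, with the constant $K(\infty)$. Hence, if $\|v(t)\|_r\le R$ on $I$,

$$
(5.1)\qquad N_I(\Psi(v))\le C_1\|\phi\|_\Sigma+\frac12N_I(v),\qquad \Big\|\int_JU(-\tau)F(v(\tau))d\tau\Big\|_\Sigma\le C_1N_J(v)
$$

for every interval $J\subset I$, with $C_1$ independent of $I$ and $J$.

**Step 3. Asymptotic completeness.** Choose $t_0$ such that $\|u(t)\|_r\le R$ for $t\ge t_0$, and let $\phi=U(-t_0)u(t_0)$. Then $u=\Psi(u)$ on every $I=[t_0,t_1]$, and $N_I(u)<\infty$ by Proposition 2.3. The first part of (5.1) gives $N_I(u)\le2C_1\|\phi\|_\Sigma$, uniformly in $t_1$. The second part then shows that $U(-t)u(t)$ converges in $\Sigma$ as $t\to+\infty$.

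**Step 4. Wave operator.** Let $\phi=u_-$ and $I=]-\infty,-T]$. By (2.1), $\|U(t)u_-\|_r\le R/2$ on $I$ if $T$ is large. As in Lemma 2.1, $\Psi$ is a contraction of the ball of radius $R$ in $C\cap L^\infty(I;L^r)$. By (5.1), it preserves the non-empty closed subset where $N_I\le2C_1\|u_-\|_\Sigma$, so its fixed point $u$ lies in that subset. The second part of (5.1) shows that $U(-t)u(t)$ is continuous in $\Sigma$ and tends to $u_-$ as $t\to-\infty$. By Step 1, $u$ extends to a global solution.

Conversely, any solution with this limit satisfies

$$
\|u(t)\|_r\le Cc(t)^{-\delta}\|U(-t)u(t)\|_{H^1}\to0\quad\text{as }t\to-\infty.
$$

For large $T$, it lies in the above ball. Sending the initial time to $-\infty$ in Duhamel's formula shows that it is a fixed point of $\Psi$. This proves uniqueness. $\square$

## References

[Car02] R. Carles, *Remarks on nonlinear Schrödinger equations with harmonic potential*, Ann. Henri Poincaré **3** (2002), 757–772.

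[Car03] R. Carles, *Nonlinear Schrödinger equations with repulsive harmonic potential and applications*, SIAM J. Math. Anal. **35** (2003), 823–843; arXiv:math/0210481.

[Car05] R. Carles, *Global existence results for nonlinear Schrödinger equations with quadratic potentials*, Discrete Contin. Dyn. Syst. **13** (2005), 385–398; arXiv:math/0405197.

[Car11] R. Carles, *Nonlinear Schrödinger equation with time dependent potential*, Commun. Math. Sci. **9** (2011), 937–964; arXiv:0910.4893.

[CS22] R. Carles and C. Su, *Numerical study of the logarithmic Schrödinger equation with repulsive harmonic potential*, arXiv:2202.09599.

[CW92] T. Cazenave and F. Weissler, *Rapidly decaying solutions of the nonlinear Schrödinger equation*, Comm. Math. Phys. **147** (1992), 75–100.

[CW98] T. Cazenave and F. Weissler, *Asymptotically self-similar global solutions of the nonlinear Schrödinger and heat equations*, Math. Z. **228** (1998), 83–120.

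[Gla77] R. T. Glassey, *On the blowing up of solutions to the Cauchy problem for nonlinear Schrödinger equations*, J. Math. Phys. **18** (1977), 1794–1797.

[GV79] J. Ginibre and G. Velo, *On a class of nonlinear Schrödinger equations. I. The Cauchy problem, general case*, J. Funct. Anal. **32** (1979), 1–32.

[GV85] J. Ginibre and G. Velo, *The global Cauchy problem for the non linear Schrödinger equation revisited*, Ann. Inst. H. Poincaré Anal. Non Linéaire **2** (1985), 309–327.

[Kat87] T. Kato, *On nonlinear Schrödinger equations*, Ann. Inst. H. Poincaré Phys. Théor. **46** (1987), 113–129.

[Nie73] U. Niederer, *The maximal kinematical invariance group of the harmonic oscillator*, Helv. Phys. Acta **46** (1973), 191–200.

[RS75] M. Reed and B. Simon, *Methods of modern mathematical physics. II. Fourier analysis, self-adjointness*, Academic Press, New York, 1975.

[Str81] W. A. Strauss, *Nonlinear scattering theory at low energy*, J. Funct. Anal. **41** (1981), 110–133.
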